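\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\rP{\mathrm P}\def\rE{\mathrm E}\def\1{\mathbf 1}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cV{\mathcal V}\def\cJ{\mathcal J}
\def\eps{\varepsilon}\def\la{\lambda}\def\si{\sigma}\def\vr{\varrho}\def\Up{\Upsilon}
\def\wt{\widetilde}\def\<{\langle}\def\>{\rangle}
\def\tr{\operatorname{tr}}\def\dist{\operatorname{dist}}
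\def\pf{\noindent{\bf Proof.} }\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Optimal control of sub-diffusions in a random trapping medium\\ and its scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Control problems for sub-diffusions are usually posed with a clock that is independent of the controlled motion. We test this assumption on Bouchaud's trap model on $\Z^d$, $d\ge2$, with trap depths of tail index $\alpha$ and a controller who knows the medium. We determine the exponents of the longest and the shortest attainable exit times. They are explicit functions of the homogeneities $\la$ and $\wt\la$ of the two fundamental solutions of the Bellman operator, and they show that control of the covariance can both create and destroy sub-diffusion. When $\beta:=\alpha(2+\la)/d<1$ and $\la\ne0$, we also find the scaling limit of the value function. For $\la>0$ it is deterministic and solves a time-fractional Bellman equation of order $\beta$. If only the drift is controlled, this is the equation of the independent clock model. For $\la<0$ the limit is random and solves a fully nonlinear equation with point sources on a Poisson process.

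\medskip\noindent{\bf Keywords}: Sub-diffusion, stochastic control, Bouchaud trap model, time-fractional HJB equation, stochastic homogenization

\medskip\noindent{\bf AMS 2020 Subject Classification:} Primary 93E20, 60K37; Secondary 35B27, 35R11, 60K50
\end{abstract}

\section{Introduction}

The subject of this paper is the optimal control of a particle that is slowed down by traps. The usual macroscopic model of such a particle is the sub-diffusion $B_{L_t}$, where $B$ is a Brownian motion and $L$ is the inverse of an independent subordinator. Zhang and Chen \cite{ZC1} studied the stochastic maximum principle for systems driven by $B_{L_t}$ when the subordinator has a positive drift. They have recently obtained the maximum principle \cite{ZC2} and the Hamilton--Jacobi--Bellman (HJB) equation \cite{ZC3} for all subordinators that are not compound Poisson. Time-fractional HJB equations were derived formally in \cite{KV,CD}. In these works the trapping times are sampled afresh as the particle moves.

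In a disordered medium, however, the traps are attached to places. Without control this makes no difference on large scales. Ben Arous and \v Cern\'y \cite{BC} proved that Bouchaud's trap model on $\Z^d$, $d\ge2$, with tail index $\alpha<1$, converges to $B_{L_t}$ with an independent $\alpha$-stable subordinator. Only for $d=1$ does the medium survive in the limit \cite{FIN}. A controller, on the other hand, may seek the traps or avoid them. It is therefore a basic question for the control theory of sub-diffusions whether the independent clock is still the right limit and, if it is not, what replaces it.

The setting is as follows. The sites $z\in\Z^d$ carry independent depths $\tau(z)\ge1$ with $\PP(\tau(z)>r)\sim r^{-\alpha}$, where $\alpha>0$. Under the action $u$ the particle makes symmetric jumps with a uniformly elliptic diffusion matrix $A(u)$, perturbed by a weak controlled drift, and all its rates at $z$ are divided by $\tau(z)$. By \cite{ASS}, the operators
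\begin{equation}\label{e:F}
F(\Xi)=\max_u\tr(A(u)\Xi)\qquad\hbox{and}\qquad \wt F(\Xi)=\min_u\tr(A(u)\Xi)
\end{equation}
have fundamental solutions that are homogeneous of degrees $-\la$ and $-\wt\la$. One has $-1<\la\le d-2\le\wt\la$, and the last two inequalities are strict unless all the matrices $A(u)$ are proportional. Put
\begin{equation}\label{e:exp}
\beta=\frac{\alpha(2+\la)}d,\quad \wt\beta=\frac{\alpha(2+\wt\la)}d,\quad
d_*=2\vee\frac2{\wt\beta},\quad
d^*=\begin{cases}2\vee(2/\beta),&\la\ge0,\\ 2\vee(d/\alpha-\la),&\la\le0.\end{cases}
\end{equation}
We obtain four main results.

\begin{enumerate}
\item[1)] The shortest and the longest attainable exit times from a region of size $N$ are $N^{d_*+o(1)}$ and $N^{d^*+o(1)}$ (Theorem \ref{T:exit}). If $\alpha<1$ and the $A(u)$ are not all proportional, then $d_*<2/\alpha<d^*$. Thus any freedom in the shape of the covariance, however small, changes the anomalous exponent. Control can restore diffusive scaling when the mean depth is infinite, and it can produce sub-diffusion when the mean depth is finite.

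\item[2)] If $\beta<1$ and $\la>0$, then on the time scale $N^{2/\beta}$ the value functions converge to the unique solution of a deterministic Bellman equation with memory of order $\beta$ (Theorem \ref{T:FK}). The rate of trapping is in general one of the controls in this equation.

\item[3)] If only the drift is controlled, $d\ge3$ and $\alpha<1$, the limit is the HJB equation with a Caputo derivative of order $\alpha$ (Corollary \ref{C:drift}). In this case the independent clock is justified, even though the controller sees every trap.

\item[4)] If $\beta<1$ and $\la<0$, then on the time scale $N^{d/\alpha-\la}$ the value functions converge in law to a random limit (Theorem \ref{T:FIN}). So under control the one-dimensional phenomenon of \cite{FIN} occurs in every dimension. In the plane, $\la<0$ whenever the $A(u)$ are not all proportional.
\end{enumerate}

\begin{remark}\rm
\begin{enumerate}
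\item[(i)] In analytic terms we study a lattice version of $\tau(x)\partial_tv=F(D^2v)$. Armstrong and Smart \cite{AS} proved homogenization of fully nonlinear equations when the inverse ellipticity has a finite $d$-th moment, and showed by an example that no smaller moment suffices in general. For the present model we find the threshold $\alpha=d/(2+\la)$ for each operator, and the limit below it. Optimal navigation among random traps has also been considered in the physics literature \cite{BP}.
\item[(ii)] Several of our tools have earlier sources. Correctors modelled on fundamental solutions are used for obstacle problems in perforated domains in \cite{CL,CM}. Self-similar solutions are used as barriers for controlled discrete martingales in \cite{AZ}. Concentration of approximate correctors by an Efron--Stein inequality appears for linear equations in \cite{AL}, and perturbed test functions are due to Evans \cite{Ev}.
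\item[(iii)] Theorem \ref{T:exit} covers all values of the parameters. We do not identify the limit of the value function when $\la=0$ or $\beta\ge1$, nor on the shorter scale $N^{d_*}$ when $d_*<d^*$. Our rewards are collected along the path and at the exit time; a terminal reward at a fixed time is not treated.
\end{enumerate}
\end{remark}

Section \ref{S:2} describes the model. In Section \ref{S:3} we construct barriers for a single trap, and in Section \ref{S:4} we combine them to find the exit time exponents. The deterministic and the random limits are derived in Sections \ref{S:5} and \ref{S:6}. Section \ref{S:7} works out an example in which the exponents are explicit.

\section{The model}\label{S:2}

The following assumptions are in force throughout.

\begin{hypothesis}\rm
\begin{itemize}
\item[(1)] $d\ge2$, $U$ is a compact metric space, and $\cN\subset\Z^d\setminus\{0\}$ is a finite symmetric set containing the unit vectors $e_1,\dots,e_d$. The rates $\omega:U\times\cN\to[0,\infty)$ are continuous, with $\omega(u,e)=\omega(u,-e)$ and $\omega(u,e_k)>0$. We put $A(u)=\frac12\sum_e\omega(u,e)ee^{\top}$.
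\item[(2)] Under $\PP$, the depths $\{\tau(z);z\in\Z^d\}$ are i.i.d.\ in $[1,\infty)$, and $r^\alpha\PP(\tau(0)>r)\to1$ as $r\to\infty$ for some $\alpha>0$.
\item[(3)] $D$ is a bounded $C^2$ domain containing $0$, and $T>0$. The drift $b(x,u)\in\R^d$ and the rewards $f(t,x,u)$, $g(t,x)$, $h(t,x)$ are bounded, continuous, and Lipschitz in $(t,x)\in[0,\infty)\times\R^d$ uniformly in $u$. The rewards vanish for $t\ge T$.
\end{itemize}
\end{hypothesis}

Let $\Z_N=N^{-1}\Z^d$ and $\tau_x=\tau(Nx)$. For large $N$,
$$
\cL^u\varphi(x)=N^2\sum_{e\in\cN}\omega(u,e)\big(\varphi(x+\tfrac eN)-\varphi(x)\big)
+\frac N2\sum_{k=1}^db_k(x,u)\big(\varphi(x+\tfrac{e_k}N)-\varphi(x-\tfrac{e_k}N)\big)
$$
is a Markov generator on $\Z_N$. The operator $\cM=\max_u\cL^u$ is sublinear.

\begin{definition}\rm
An admissible control is a filtered probability space carrying a progressively measurable $U$-valued process $u$ and an adapted c\`adl\`ag $\Z_N$-valued process $X$, such that $\varphi(X_r)-\int_0^r\cL^{u_q}\varphi(X_q)dq$ is a martingale for every bounded $\varphi$. We write $\rP^u_x$ and $\rE^u_x$ when $X_0=x$. A control of the form $u_r=u(X_r)$ is called a feedback. Controls may depend on the realization of the medium.
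\end{definition}

The parameter $r$ is the operational time, and the physical clock is $S_r=N^2\int_0^r\tau_{X_q}dq$. If $L$ is the inverse of $S$, then $NX_{L_t}$ jumps from $z$ to $z+e$ at rate $(\omega(u,e)+O(1/N))/\tau(z)$. This is the controlled trap model. Let $\zeta_B$ be the exit time of $X$ from a set $B$, and let $\zeta=\zeta_D$. The physical exit time from $D$ is $\cT_N=S_\zeta$.

Given a time scale $\Theta=\Theta_N$, put $m(x)=N^2\tau_x/\Theta$ and $t_r=t+\int_0^rm(X_q)dq$. The value function is
\begin{equation}\label{e:V}
V_N(t,x)=\sup_u\rE^u_x\Big[\int_0^\zeta g(t_r,X_r)\,dt_r+\int_0^\zeta f(t_r,X_r,u_r)\,dr+h(t_\zeta,X_\zeta)\Big].
\end{equation}
As in \cite{ZC3}, rewards accrue on both clocks. We shall also use \eqref{e:V} with other functions $m\ge0$. Using the same control for two initial times and the bound $\rE^u_x\zeta\le C$, we see that $V_N$ is bounded and Lipschitz in $t$, uniformly in $N$ and $m$. It equals $h$ outside $D$, vanishes for $t\ge T$, and satisfies
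\begin{equation}\label{e:HJB}
m\,(\partial_tV_N+g)+\max_u\{\cL^uV_N+f\}=0\qquad\hbox{on }[0,T]\times(D\cap\Z_N).
\end{equation}
Indeed, after the sites with $m=0$ are eliminated by solving a Dirichlet problem, \eqref{e:HJB} is a finite Lipschitz system of ODEs, and Dynkin's formula identifies its solution with \eqref{e:V}. In particular $V_N(\cdot,x)$ is $C^1$ when $m(x)>0$.

Fix a ball $B_0$ containing the $1$-neighbourhood of $D$. For a ball $B$, let $\frac12B$ be the concentric ball of half the radius, and let $\partial_NB$ be the set of sites outside $B$ that can be reached from $B$ in one step. For $Q\ge0$ define
$$
\cO_B[Q](x)=\sup_u\rE_x^u\int_0^{\zeta_B}Q(X_r)dr,\qquad
\<Q\>_B=\Big(\frac1{\#(B\cap\Z_N)}\sum_{x\in B\cap\Z_N}Q(x)^d\Big)^{1/d}.
$$
The supremum is attained by a feedback. The positive constants $c,C$ may change from line to line and do not depend on $N$ or on the control.

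\begin{lemma}\label{L:std}
Let $B$ be a ball whose radius $r$ lies between $C/N$ and the radius of $B_0$.
\begin{itemize}
\item[\rm(i)] For every control, $\rE_x^u\zeta_B\le Cr^2$ and $\rE^u_x\zeta\le C(\dist(x,\partial D)+1/N)$. For $x\in\frac12B$, $\rP^u_x(\zeta_B\le t)\le Ct/r^2$.
\item[\rm(ii)] $\cO_B[Q]\le Cr^2\<Q\>_B$.
\item[\rm(iii)] If $v$ is bounded and $\cL^{u(x)}v(x)=0$ in $B$ for some feedback, then $|v(x)-v(y)|\le C\big((|x-y|+1/N)/r\big)^{c}\|v\|_\infty$ for $x,y\in\frac12B$.
\end{itemize}
\end{lemma}

\pf Part (i) follows from Dynkin's formula, applied to an exponential function, the usual exterior ball barrier, and a quadratic function. Parts (ii) and (iii) are the discrete Aleksandrov and Krylov--Safonov estimates of Kuo and Trudinger \cite{KT}. \qed

Near a single trap $y\in\Z_N$ we use the lattice variable $z=N(x-y)\in\Z^d$. In this variable we write $L^u=N^{-2}\cL^u$, $M=\max_uL^u$ and $\wt M=\min_uL^u$. The drift in $L^u$ is $O(1/N)$. When $b=0$ we write $M_0$ and $\wt M_0$. The indicator of $z=0$ is denoted by $\1_0$.

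\section{Fundamental solutions and barriers}\label{S:3}

Partial differential equations are understood in the viscosity sense \cite{CIL}. We use the following results of Armstrong, Sirakov and Smart \cite{ASS} for the operators \eqref{e:F}.

\begin{theorem}\label{T:ASS}
\begin{itemize}
\item[\rm(i)] There are $\la>-1$ and a function $\vr$, positive on $\R^d\setminus\{0\}$ and homogeneous of degree one, such that $\Phi=\vr^{-\la}/\la$ (or $\Phi=-\log\vr$ if $\la=0$) solves $F(D^2\Phi)=0$ in $\R^d\setminus\{0\}$. Every solution there that is bounded below near $0$ and bounded above near infinity equals $a\Phi+a'$ with $a\ge0$. The same holds for $\wt F$, with $\wt\la,\wt\vr,\wt\Phi$.
\item[\rm(ii)] Suppose $\la<0\le\wt\la$, and let $v$ be continuous near $0$ with $F(D^2v)=0$ off $0$. Then either $v$ is a solution across $0$, or $(v(x)-v(0))/\Phi(x)$ has a finite positive limit as $x\to0$.
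\end{itemize}
\end{theorem}

By the Evans--Krylov theorem \cite{CC}, $\vr$ and $\wt\vr$ are locally $C^{2,\gamma_0}$ off the origin for some $\gamma_0\in(0,1)$. Their gradients do not vanish, since $x\cdot D\vr=\vr$.

\begin{lemma}\label{L:order}
We have $\la\le d-2\le\wt\la$. Each of the two equalities holds if and only if all the $A(u)$ are proportional, and in that case we may take $\wt\Phi=\Phi$.
\end{lemma}

\pf Fix $u$ and change coordinates so that $A(u)=I$. Then $\Delta\Phi\le0$, and the spherical mean of $\Delta\Phi$ is a positive multiple of $\la+2-d$. So $\la\le d-2$. Equality forces $\Delta\Phi=0$, and then the level sets of $\Phi$ are the ellipsoids of $A(u)$. As $u$ is arbitrary, the matrices are proportional. The argument for $\wt\Phi$ is symmetric, and the converse is clear. \qed

Put $H(u,z)=\vr(z)^{\la+2}\tr(A(u)D^2\Phi(z))$. This function is homogeneous of degree zero, it is $\gamma_0$-H\"older on the unit sphere, and $\max_uH=0$. Its analogue $\wt H$ satisfies $\min_u\wt H=0$. Let $\Psi$ be a function of $\vr$ whose derivative at $\vr=r$ is $-r^{-\la-1}j(r)$, where $j\in C^2$. Then $D\Psi=j(\vr)D\Phi$, and Taylor's formula gives, for large $\vr=\vr(z)$,
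\begin{equation}\label{e:rad}
\vr^{\la+2}L^u\Psi(z)=j(\vr)H(u,z)-\vr j'(\vr)\,D\vr\cdot A(u)D\vr+O\big(J(\vr)(\vr^{-\gamma_0}+\vr/N)\big).
\end{equation}
Here $J(\vr)$ is the supremum of $|j|+r|j'|+r^2|j''|$ over $[\vr/2,2\vr]$. Note that $D\vr\cdot A(u)D\vr\ge c$.

For a large constant $C_0$, let $I_\ell$ be the indicator of $\{|z|\le C_0\ell\}$ and let
$$k_\ell(z)=\Big(\int_{1+|z|}^{C_0\ell}r^{-\la-1}dr\Big)^+.$$
The next lemma lets us replace a point source by a source of size $\ell^{-2-\la}$ spread over a ball of radius $\ell$.

\begin{lemma}\label{L:bar}
There are a constant $\ell_0$ and functions $0\le\psi^\pm_\ell\le Ck_\ell$ on $\Z^d$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $1\le\ell\le N$, $\psi^+_\ell(0)\ge c$ and
$M\psi^+_\ell+\ell^{-2}\psi^+_\ell+c\1_0\le C\ell^{-2-\la}I_\ell$.
\item[\rm(ii)] For $\ell_0\le\ell\le N$, $\psi^-_\ell(0)\ge ck_\ell(0)$, $\psi_\ell^-\ge c\ell^{-\la}$ on $\{|z|\le c\ell\}$, and
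$$M\psi^-_\ell-\ell^{-2}\psi^-_\ell+C\1_0\ge c\ell^{-2-\la}\1_{\{\psi^-_\ell>0\}}.$$
\item[\rm(iii)] If $\la>0$, then $\psi^\pm_\ell(z)/\Phi(z)\to1$ as $|z|\to\infty$ and $|z|/\ell\to0$.
\end{itemize}
There is also a function $\wt\psi^-_\ell$ that has the properties of $\psi^-_\ell$ with $(\wt M,\wt\la,\wt\Phi)$ in place of $(M,\la,\Phi)$.
\end{lemma}

\pf For $\ell<\ell_0$ take $\psi^+_\ell=\1_0$. Now let $\ell$ be large. Fix $\gamma\in(0,\gamma_0)$ and a smooth nonincreasing $\vartheta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put
$$
j_\pm(r)=\big(1\mp r^{-\gamma}\pm(r/\ell)^\gamma\big)\vartheta(r/\ell),\qquad \Psi^\pm=\int_\vr^\infty r^{-\la-1}j_\pm(r)dr .
$$
On $[1,\ell/2]$ we have $\pm rj_\pm'=\gamma(r^{-\gamma}+(r/\ell)^\gamma)$. Since $\la>-1$, we also have $\ell^{-2}\Psi^\pm\le C\vr^{-\la-2}(\vr/\ell)$ for $\vr\ge1$. Hence by \eqref{e:rad} there are constants $K$ and $c_1$ such that
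\begin{equation}\label{e:strict}
\pm M\Psi^\pm+\ell^{-2}\Psi^\pm\le-c\vr^{-\la-2}\big(\vr^{-\gamma}+(\vr/\ell)^\gamma\big)\le-c\ell^{-2-\la}\quad\hbox{for }K\le\vr\le c_1\ell .
\end{equation}
For $\vr\ge c_1\ell$ the left side is $O(\ell^{-2-\la})I_\ell$.

Replace $\vr$ by $\vr\vee2K$ in $\Psi^+$. This preserves \eqref{e:strict} where $\vr\ge2K$ and gives $M\Psi^+\le0$ where $\vr<2K$. Then add $\eta(K_1^2-|z|^2)^+$, with $K_1$ so large that $L^u$ of this term is at most $-c\eta$ on $\{\vr<2K\}$. Elsewhere it contributes $O(\eta)$ on a bounded set, which \eqref{e:strict} absorbs for a small fixed $\eta$. The result is $\psi^+_\ell$. It satisfies (i) because $\ell^{-2}\psi_\ell^+\le C/\ell$.

Truncate $\Psi^-$ in the same way. On $\{\vr<3K\}$ we then have $M\Psi^--\ell^{-2}\Psi^-\ge-C$. Choose $K_1$ so that this set lies in $\{|z|_1<K_1\}$, and let $v=(e^{-a|z|_1}-e^{-aK_1})^+$. Every $z\ne0$ has a nearest neighbour of smaller norm. So for large $a$ we have $\wt Mv\ge2e^{-a|z|_1}$ on $\{0<|z|_1<K_1\}$, and $\wt Mv\ge0$ at all other $z\ne0$. Add a large multiple of $v$ to $\Psi^-$, subtract the value of $\Psi^-$ at $\vr=c_1\ell$, and take the positive part. This gives $\psi^-_\ell$ and the inequality in (ii). The pointwise bounds and (iii) follow from the formula for $\Psi^\pm$. The construction of $\wt\psi_\ell^-$ is identical. \qed

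\begin{lemma}\label{L:G}
If $\la\ne0$, there is a function $G$ on $\Z^d$ such that $M_0G=-\1_0$ and $G/\Phi$ has a positive limit at infinity. We normalize $\Phi$ so that this limit is $1$.

If $\la>0$, there is a function $\wt G$ with $0<\wt G\le G$ such that, for each $\si\in\R$, $\si^+G-\si^-\wt G$ is the only solution of $M_0v=-\si\1_0$ that vanishes at infinity. Moreover $\wt G/\Phi$ has a limit $\kappa$ at infinity, and $\kappa=0$ if $\la<d-2$.
\end{lemma}

\pf Take $b=0$, so that $N$ plays no role. Suppose first that $\la>0$. Let $G$ and $\wt G$ be the largest and the smallest expected total time spent at $0$ by the walk with generators $L^u$. Letting $\ell\to\infty$ in Lemma \ref{L:bar} gives $\psi^\pm_\infty\sim\Phi$ with $M_0\psi^+_\infty\le-c\1_0$ and $M_0\psi^-_\infty\ge-C\1_0$. Hence $c\psi^-_\infty\le G\le C\psi^+_\infty$, and $M_0G=\wt M_0\wt G=-\1_0$ by dynamic programming. Uniqueness follows from the maximum principle.

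By Lemma \ref{L:std}(iii), along some sequence $R\to\infty$ the functions $R^\la G(R\,\cdot)$ converge locally uniformly off $0$. The limit solves $F(D^2v)=0$ and is comparable to $\Phi$, so it equals $a\Phi$ with $a>0$ by Theorem \ref{T:ASS}. Given a small $\eta>0$, we thus have $(a-\eta)\psi^-_\infty\le G\le(a+\eta)\psi^+_\infty$ on some large annulus. By the maximum principle the same bounds hold beyond it. Therefore $G/\Phi\to a$. If $\la=d-2$, this argument applies to $\wt G$ as well, by Lemma \ref{L:order}. If $\la<d-2$, then $\wt G$ is at most the Green function of a constant control, which is $O(|z|^{2-d})=o(\Phi)$.

Now suppose that $\la<0$, and take $0<\gamma<\gamma_0\wedge|\la|$. By \eqref{e:rad}, the functions $\Psi^\pm=\Phi\pm\vr^{|\la|-\gamma}$ satisfy $\pm M_0\Psi^\pm\le0$ for $|z|>K$, if $K$ is large. Let $v_n\le0$ solve $M_0v_n=0$ on $\{0<|z|<n\}$, with $v_n(0)=0$ and $v_n=\Phi$ on $\{|z|\ge n\}$. Put $a_n=-\min_{|z|\le K}v_n$. By comparison,
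$$\Psi^--a_n\le v_n\le\Psi^++C.$$
Thus $v_n+a_n+C$ is nonnegative on $\{|z|\le2K\}$, equals $C$ somewhere in $\{|z|\le K\}$, and is at least $a_n$ at $0$. A nonnegative solution grows by at most a bounded factor in one nearest-neighbour step, so $a_n\le C$. A subsequential limit $v$ then satisfies $v\le0=v(0)$, $M_0v=0$ off $0$, and $v/\Phi\to1$. By the strong maximum principle $M_0v(0)<0$, and a positive multiple of $v$ is the required $G$. \qed

\section{Occupation estimates and exit times}\label{S:4}

We spread each trap over the typical distance between traps of its depth. Fix a reference depth $\bar\tau\ge1$ and set
$$
s_y=\tau_y/\bar\tau,\qquad \ell_y=(\tau_y\wedge\bar\tau)^{\alpha/d}\wedge N,\qquad\eps=(\bar\tau^{\alpha/d}\wedge N)/N .
$$
For a possibly random set $E\subset\Z_N$, let $w_E(y)=(s_y\wedge1)\1_E(y)$ and
$$
\Pi_E(x)=\sum_yw_E(y)\psi^+_{\ell_y}(N(x-y)),\qquad
\Up_E(x)=N^2\sum_yw_E(y)\ell_y^{-2-\la}I_{\ell_y}(N(x-y)).
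$$
We omit the subscript when $E=\Z_N$. The norm of $L^q(\PP)$ is denoted by $\|\cdot\|_q$.

\begin{lemma}\label{L:occ}
We have
\begin{equation}\label{e:spread}
\cM\Pi_E+\eps^{-2}\Pi_E+cN^2w_E\le C\Up_E ,
\end{equation}
and, for $B$ as in Lemma \ref{L:std},
\begin{equation}\label{e:occ}
\cO_B[N^2w_E+\eps^{-2}\Pi_E](x)+\sup_u\rE^u_x\Pi_E(X_{\zeta_B})\le C\Pi_E(x)+Cr^2\<\Up_E\>_B .
\end{equation}
If $E=\{y:s_y\wedge1\le\delta\}$ with $0<\delta\le1$, then for every $q\ge1$,
\begin{equation}\label{e:mom}
\|\Up_E(x)\|_q+\eps^{-2}\EE\Pi_E(x)\le C_q\frac{N^2}{\bar\tau}\sum_{1\le2^k\le\delta\bar\tau}\big(2^{k(1-\beta)}+2^kN^{-2-\la}\big).
\end{equation}
\end{lemma}

\pf Inequality \eqref{e:spread} follows from Lemma \ref{L:bar}(i) and the sublinearity of $\cM$. Dynkin's formula and Lemma \ref{L:std}(ii) then give \eqref{e:occ}.

The sites with $2^k\le\tau_y\wedge\bar\tau<2^{k+1}$ have density at most $C2^{-k\alpha}$, and for them $\ell_y\asymp2^{k\alpha/d}\wedge N$. So the number of these sites that contribute to $\Up_E(x)$ is dominated by a binomial variable with bounded mean. This gives the bound on $\Up_E$. Finally $\sum_zk_\ell(z)\le C\ell^{d-\la}$, so $\EE\Pi_E\le C\eps^2\EE\Up_E$ by stationarity. \qed

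\begin{theorem}\label{T:exit}
Let $d_*$ and $d^*$ be given by \eqref{e:exp}. For every $\eta>0$, each of
$$
\inf_u\rP^u_0\big(N^{d_*-\eta}\le\cT_N\le N^{d^*+\eta}\big),\qquad
\sup_u\rP_0^u\big(\cT_N\ge N^{d^*-\eta}\big),\qquad
\sup_u\rP_0^u\big(\cT_N\le N^{d_*+\eta}\big)
$$
tends to $1$ in $\PP$-probability as $N\to\infty$.
\end{theorem}

\pf The jump rates of $X$ are at most $CN^2$. So a visit to a site of depth at least $\Theta$ contributes at least $c\Theta$ in mean to the integral below. Together with Markov's inequality this gives
\begin{equation}\label{e:crit}
\rP^u_0(\cT_N>\Theta)\le\frac{CN^2}\Theta\,\rE_0^u\int_0^\zeta(\tau_{X_r}\wedge\Theta)dr .
\end{equation}

{\it Step 1: the upper bound for all controls.} If $\la>0$, take $\bar\tau=\Theta=N^{d^*+\eta}$. By Lemma \ref{L:occ}, the supremum over $u$ of the right side of \eqref{e:crit} has mean at most
$$CN^2(\Theta^{-1}+\Theta^{-\beta})\log N+CN^{-\la},$$
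which tends to zero. If $\la\le0$, take $\bar\tau=N^{d/\alpha+\eta/2}$. With probability tending to one, no depth in $D$ exceeds $\bar\tau$. On this event $\rE^u_0\cT_N\le\bar\tau\,\cO_{B_0}[N^2w](0)$. The mean of the right side is at most
$$CN^2(1+\bar\tau^{1-\beta})\log N+C\bar\tau N^{-\la}=o(N^{d^*+\eta}).$$

{\it Step 2: the lower bounds.} Since $\cT_N\ge N^2\zeta$, Lemma \ref{L:std}(i) gives the exponent $2$. Next let $\ell=N^\theta$ with $0<\theta<1$, and let $\delta>0$ be small. With $\PP$-probability tending to one, every site of $D$ lies within $c\ell/N$ of a site $y$ with $\tau_y\ge\ell^{d/\alpha}N^{-\delta}$. An attempt consists in choosing such a $y$ near the current position and running until the walk leaves $B(y,C_0\ell/N)$. It succeeds if $y$ is visited. By Lemma \ref{L:std}(i), the first $\lfloor(N/\ell)^2N^{-\delta}\rfloor$ attempts end before $\zeta$ with probability tending to one, uniformly in the control.

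During an attempt use the feedback that maximizes $L^u\psi^-_\ell$, centred at $y$. Then $\psi^-_\ell$ is a submartingale along the walk until $y$ is hit. So the conditional probability of success is at least $c\ell^{-\la}/k_\ell(0)\ge c\ell^{-\la^+}/\log N$. After a success, the operational time spent at $y$ during the attempt is exponentially distributed. By Dynkin's formula its mean is at least $cN^{-2}k_\ell(0)\ge cN^{-2}\ell^{\la^-}$. Hence, if $2(1-\theta)-\delta>\theta\la^+$, then $\cT_N\ge N^{\theta(d/\alpha+\la^-)-2\delta}$ with probability tending to one. Letting $\delta\downarrow0$ and $\theta\uparrow2/(2+\la^+)$ shows that the exponent $d^*$ is attained.

Under an arbitrary control, $\wt\psi^-_\ell$ shows that an attempt succeeds with conditional probability at least $c\ell^{-\wt\la}/\log N$. The first holding time at $y$ exceeds $N^{-2-\delta}$ with probability tending to one. Letting $\theta\uparrow2/(2+\wt\la)$ gives the lower bound $N^{d_*-\eta}$ for all controls.

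{\it Step 3: a fast control.} If $\wt\la=0$, then $d=2$, $\la=0$ and $d_*=d^*$, so Step 1 applies. Let $\wt\la>0$, take $\bar\tau=\Theta=N^{d_*+\eta}$, and fix a small $\delta>0$. In this step distances are measured in lattice units, and multiplicative constants may depend on $\delta$.

Put $R_y=\ell_yN^{-2\delta}$, and call $y\in D$ active if $R_y\ge N^\delta$. For active $y$ let $\widehat B_y=B(y,N^\delta R_y)$. The number of these balls that cover a given site is a sum of independent indicators with mean at most $CN^{-\delta d}\log N$. Thus, with probability tending to one, the origin is not covered and no site is covered more than $n=\lceil2/\delta\rceil$ times. We work on this event.

At a site $x$, let $y(x)$ be a nearest one among the active $y$ with $|x-y|\le R_y$, and use an action $u(x)$ with $\wt H(u(x),x-y(x))=0$. If there is no such $y$, or if $y(x)=x$, use any action. Let $\mathfrak o(Q)$ be the expected integral of $Q(X_r)$ up to $\zeta_{B_0}$ under this feedback, started at $0$. We claim that for every active $y$,
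\begin{equation}\label{e:avoid}
\mathfrak o(\1_{\{y\}})\le CR_y^{\delta-2-\wt\la}\,\mathfrak o(\1_{B(y,3R_y)}).
\end{equation}

For $x\in B(y,R_y)$ we have $|y(x)-y|\le2|x-y|$. Let $E$ be the set of those $x\in B(y,R_y)$ for which $y\notin\widehat B_{y(x)}$. If $x\in E$, then $|x-y|\ge N^{2\delta}/2$ and $\widehat B_{y(x)}\subset B(y,4|x-y|)$. The bound on overlaps therefore gives
\begin{equation}\label{e:small}
\#(E\cap B(y,r))\le CnN^{-\delta d}r^d\qquad\hbox{for all }r>0 .
\end{equation}
For $x\in B(y,R_y)\setminus E$, the site $y(x)$ is one of at most $n$ sites $y'$. If $|y'-y|\le\delta'|x-y|$, then $\wt H(u(x),x-y)\le C\delta'^{\gamma_0}$. We fix $\delta'$ so that this is much smaller than $\delta$. Otherwise $|x-y|$ lies in one of at most $n$ intervals $[|y'-y|/2,|y'-y|/\delta']$, each of bounded logarithmic length.

Choose $j$ with $j(1)=1$ and $rj'/j\ge\delta$ as follows. At the values of $\wt\vr$ that correspond to these intervals, $rj'/j$ is a large constant. Outside a set of bounded logarithmic length, it equals $\delta$. We can arrange that $J\le Cj$, and we have $j\asymp r^\delta$. Construct $\psi$ from $j$ as $\psi_\ell^+$ was constructed from $j_+$, using $\wt\vr$, $\wt\la$ and a cutoff at $cR_y$. Let $k(x)=(1+|x-y|)^{\delta-2-\wt\la}\1_{B(y,3R_y)}(x)$. Then \eqref{e:rad} gives
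\begin{equation}\label{e:fast}
L^{u(\cdot)}\psi\le-ck+Ck\1_E+CR_y^{\delta-2-\wt\la}\1_{B(y,3R_y)} .
\end{equation}
Each time the walk enters $E\cap\{r\le|x-y|<2r\}$, follow it until it has moved a distance $r/4$. This excursion stays in $\{r/2\le|x-y|\le3r\}$ and lasts at least $cr^2/N^2$ in mean. By \eqref{e:small} and Lemma \ref{L:std}(ii), its mean time in $E$ is at most $CN^{-\delta}r^2/N^2$. Summing over excursions and dyadic $r\le R_y$ gives $\mathfrak o(k\1_E)\le CN^{-\delta}\mathfrak o(k)$. Since $\psi$ vanishes at the origin and outside $B_0$, Dynkin's formula and \eqref{e:fast} yield \eqref{e:avoid}.

Multiply \eqref{e:avoid} by $\tau_y\wedge\Theta$ and sum over the active $y$, using the bound on overlaps. The other sites of $D$ have $\tau_y\wedge\Theta\le N^{3\delta d/\alpha}$. So the right side of \eqref{e:crit} is at most
$$CN^{C'\delta}\big(N^2\Theta^{-1}+N^2\Theta^{-\wt\beta}+N^{-\wt\la}\big),$$
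where $C'$ does not depend on $\delta$. This tends to zero when $\delta$ is small. \qed

\section{The time-fractional limit}\label{S:5}

In this section $\la>0$ and $\beta<1$. We take $\bar\tau=\Theta=N^{2/\beta}$ and $\ell=\Theta^{\alpha/d}$, so that
$$m(x)=N^2s_x,\qquad N^2=\ell^{2+\la},\qquad\eps=\ell/N,\qquad\eps^2=\ell^{-\la}.$$
Note that $\eps$ is a negative power of $N$. Let $E_\delta=\{y:s_y\notin[\delta,1/\delta]\}$ and $\nu=(1-\beta)\wedge(\alpha/d)$. Then
\begin{equation}\label{e:mom2}
\|\Up(x)\|_q\le C_q,\qquad\EE\Pi(x)\le C\eps^2,\qquad\|\Up_{E_\delta}(x)\|_d\le C\delta^\nu .
\end{equation}
This follows from \eqref{e:mom} and the fact that the sites with $s_y>1/\delta$ contribute to $\Up(x)$ a binomial variable of mean $O(\delta^\alpha)$. These fields have range of dependence $O(\eps)$. By Chebyshev's inequality, for each fixed ball $B$ and each $\delta$,
\begin{equation}\label{e:lln}
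\<\Up\>_B\le C+o(1),\qquad\<\Up_{E_\delta}\>_B\le C\delta^\nu+o(1).
\end{equation}
Here $C$ does not depend on $B$ or $\delta$, and $o(1)$ denotes a random variable that tends to zero in probability.

\begin{lemma}\label{L:mp}
Fix a ball $B\subset B_0$ of radius $r$. Suppose that $\cM v\ge\theta-Q$ in $B$ and $v\le a+K\Pi$ on $\partial_NB$, where $\theta,K,Q\ge0$. Then
$$v\le a-c\theta r^2+\cO_B[Q]+K\,o(1)\qquad\hbox{on }\tfrac12B,$$
where $o(1)$ depends only on $B$, $N$ and the medium.
\end{lemma}

\pf Apply Dynkin's formula with the feedback that attains $\cM v$, and use $\rE_x^u\zeta_B\ge cr^2$. To bound $\rE^u_x\Pi(X_{\zeta_B})$, let $E$ be the set of sites within $2C_0\eps$ of $\partial B$. Then $\Pi=\Pi_E$ on $\partial_NB$, $\Pi_E=0$ on $\frac12B$ for large $N$, and $\EE\<\Up_E\>_B^d\le C\eps/r$. Now use \eqref{e:occ}. \qed

\subsection{The effective Hamiltonian}

For $p\in C(U)$, bounded $Q$ and $\mu\in[\eps,1]$, define
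$$
\cR_\mu(p,Q)(x)=\sup_u\rE^u_x\int_0^\infty\mu\eps^{-2}e^{-\mu r/\eps^2}\big(p(u_r)+Q(X_r)\big)dr .
$$
This is monotone and sublinear in $(p,Q)$, and the supremum is attained by a feedback. The function $\chi=\eps^2\mu^{-1}\cR_\mu(p,Q)$ is the bounded solution of
\begin{equation}\label{e:cell}
\max_u\{\cL^u\chi+p(u)\}+Q=\mu\eps^{-2}\chi=\cR_\mu(p,Q).
\end{equation}
Stop the walk each time it has moved a distance $\eps/(2\sqrt\mu)$. By Lemma \ref{L:std}(i), each such step reduces the mean discount by a fixed factor. Hence Lemma \ref{L:std}(ii) and \eqref{e:spread} give, for $Q\ge0$,
\begin{equation}\label{e:disc}
\cR_\mu(0,Q)(x)\le C\sum_{n\ge1}e^{-cn}\<Q\>_{B(x,n\eps/\sqrt\mu)},\qquad
\cR_\mu(0,N^2w_E)\le C\mu\eps^{-2}\Pi_E+C\cR_\mu(0,\Up_E).
\end{equation}
In particular $\|\cR_\mu(0,\Up)(x)\|_q\le C_q$ for every $q$.

For $\si\in C_c(0,\infty)$ put $Z^\mu_N=\cR_\mu(p,N^2\si(s_\cdot))$ and $\si^\flat=\si^+-\kappa\si^-$. Let $\mathfrak n(ds)=\alpha s^{-1-\alpha}ds$.

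\begin{lemma}\label{L:loc}
Fix $\mu$. For every sequence $x_N\in\Z_N$, $Z^\mu_N(x_N)$ converges in law to a random variable $Z^\mu(p,\si)$. Its law does not depend on $(x_N)$ or $b$, and it depends on $\si$ only through $\si^\flat$. Moreover, for $a>0$ and small $\mu$,
\begin{equation}\label{e:scal}
Z^{\mu a^{2\alpha/d}}(p,\si(a\,\cdot))\ \hbox{ has the same law as }\ Z^\mu(p,a^\beta\si).
\end{equation}
\end{lemma}

\pf We first treat a deterministic source $Q=N^2\sum_{i=1}^n\si_i^N\1_{\{y_i^N\}}$, where $\si^N_i\to\si_i$ and the points $(y_i^N-x_N)/\eps$ converge to distinct points $y_i$. Let $\chi$ solve \eqref{e:cell}. We claim that $\xi_N(y)=\eps^{-2}\chi(x_N+\eps y)$ converges, locally uniformly off $\{y_i\}$, to the unique solution of
\begin{equation}\label{e:xi}
\mu\xi=\max_u\{\tr(A(u)D^2\xi)+p(u)\}\ \hbox{ off }\{y_i\},\qquad\lim_{y\to y_i}\frac{\xi(y)}{\Phi(y-y_i)}=\si_i^\flat,
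\end{equation}
that is bounded at infinity.

By Lemma \ref{L:bar}(i), $|\chi|\le C_\mu\eps^2+C\sum_i\psi^+_\ell(N(\cdot-y^N_i))$. So every pointwise limit of $\widehat\chi(z)=\chi(y_i^N+z/N)$ vanishes at infinity and solves $M_0v=-\si_i\1_0$. By Lemma \ref{L:G}, $\widehat\chi$ converges to $\si_i^+G-\si_i^-\wt G$, whose ratio to $\Phi$ tends to $\si_i^\flat$.

Let $a>\si_i^\flat$, $a\ne0$, and consider an annulus $K\le|z|\le r_0\ell$, with $r_0$ so small that the other sources stay away from it. If $a>0$, then $a\psi^+_\ell+C_1\ell^{-\la}$ is a supersolution of \eqref{e:cell} there for a large constant $C_1$. The case $a<0$ arises only when $\la=d-2$, and we then use $a\wt\psi^-_\ell+C_1\ell^{-\la}$. By Lemma \ref{L:bar}(iii), the barrier dominates $\widehat\chi$ on both boundary layers if $K$ and then $N$ are large. Hence it dominates $\widehat\chi$ in the annulus. For $a<\si_i^\flat$ we obtain lower bounds in the same way, from $a\psi_\ell^--C_1\ell^{-\la}$ if $a>0$ and from $a\psi^+_\ell-C_1\ell^{-\la}$ if $a<0$.

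It follows that the upper and lower half-relaxed limits $\xi^*$ and $\xi_*$ of $\xi_N$ both have the singularities prescribed in \eqref{e:xi}. The scheme is monotone and consistent, and its rescaled drift $\eps b$ tends to zero. So $\xi^*$ is a subsolution and $\xi_*$ is a supersolution off $\{y_i\}$; see \cite{BS}. For $\eta>0$,
$$\xi_*+\eta\Big(\sum_i\Phi(\cdot-y_i)+(1+|\cdot|^2)^{1/2}+C/\mu\Big)$$
is a supersolution that exceeds $\xi^*$ near each $y_i$ and near infinity. Comparison and $\eta\to0$ give $\xi^*\le\xi_*$. The same argument gives uniqueness, and the claim is proved.

We return to the random source. By \eqref{e:disc} and \eqref{e:mom2}, deleting it outside $B(x_N,R\eps)$ changes $Z_N^\mu(x_N)$ by an amount that tends to zero in $L^1(\PP)$ as $R\to\infty$, uniformly in $N$. The points $((y-x_N)/\eps,s_y)$ converge in law to a Poisson process $\{(y_i,s_i)\}$ of intensity $dy\,\mathfrak n(ds)$. Hence $Z^\mu_N(x_N)$ converges in law to $\lim_{R\to\infty}\mu\xi_R(0)$, where $\xi_R$ solves \eqref{e:xi} for the points with $|y_i|<R$ and the strengths $\si_i=\si(s_i)$. Points with $\si_i^\flat=0$ may be omitted, by uniqueness.

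Finally, if $\xi$ solves \eqref{e:xi}, then $k^{-2}\xi(k\,\cdot)$ solves it with discount $\mu k^2$, points $y_i/k$ and strengths $k^{-2-\la}\si_i$. For $k=a^{\alpha/d}$, the processes $\{(y_i,as_i)\}$ and $\{(y_i/k,s_i)\}$ have the same law, and $k^{2+\la}=a^\beta$. This gives \eqref{e:scal}. \qed

Let $\cS$ be the space of $\si\in C(0,\infty)$ with $\|\si\|:=\sup_s|\si(s)|/(s\wedge1)<\infty$.

\begin{prop}\label{P:Lam}
Let $p\in C(U)$ and $\si\in C_c(0,\infty)$. As $\mu\to0$, $Z^\mu(p,\si)$ converges in probability to a constant $\Lambda(p,\si)$. There are functions $\chi_N$ and $Z_N$ such that, on $B_0$,
\begin{equation}\label{e:corr}
\max_u\{\cL^u\chi_N+p(u)\}+N^2\si(s_\cdot)=Z_N,\qquad
|\chi_N|+\cO_{B_0}\big[|Z_N-\Lambda(p,\si)|\big]\le C_{p,\si}\Pi+o(1).
\end{equation}
The functional $\Lambda$ extends to $C(U)\times\cS$ with the following properties.
\begin{itemize}
\item[\rm(i)] It is monotone and sublinear, $\Lambda(p,0)=\max_Up$, and for $0<\delta<1$,
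$$|\Lambda(0,\si)|\le C\delta^{-1}\sup_{[\delta,1/\delta]}|\si|+C\delta^\nu\|\si\|.$$
\item[\rm(ii)] $\Lambda(p,\si(a\,\cdot))=\Lambda(p,a^\beta\si)$ for every $a>0$.
\item[\rm(iii)] $\Lambda(0,\si)>0$ if $\si\ge0$ and $\si\not\equiv0$.
\item[\rm(iv)] If the $A(u)$ are not all proportional, then $\Lambda(p,\si)=\Lambda(p,\si^+)$.
\item[\rm(v)] If $\omega$ does not depend on $u$, then $\Lambda(p,\si)=\max_Up+\int\si\,d\mathfrak n$.
\end{itemize}
\end{prop}

\pf {\it Step 1: concentration.} Fix $x$, and let $Z'$ be the value at $x$ after the source is deleted on $\{|y-x|\le C_0\eps\}$. By \eqref{e:disc} and \eqref{e:mom2}, $\EE|Z'-Z^\mu_N(x)|\le C\sqrt\mu$. Under a fixed feedback the reward is an affine function of the independent variables $\si(s_y)$. Let $a_y\ge0$ be its coefficients for a feedback that is optimal for $Z'$. For $|y-x|>C_0\eps$, Lemma \ref{L:bar}(i) and \eqref{e:disc} give
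$$a_y\le\cR_\mu(0,N^2\1_{\{y\}})(x)\le C\cR_\mu(0,\1_{\{|\cdot-y|\le C_0\eps\}})(x)\le C\sqrt\mu .$$
Resampling $s_y$ to $s_y'$ decreases $Z'$ by at most $a_y|\si(s_y)-\si(s_y')|$. The one-sided Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance by the sum of the mean squares of these decreases. Thus
$$
\operatorname{Var}Z'\le C\sqrt\mu\ \EE\sum_ya_y\big(\si(s_y)^2+\EE\si(s_0)^2\big)\le C\sqrt\mu\,\big(\EE\cR_\mu(0,N^2w)(x)+N^2\ell^{-d}\big)\le C\sqrt\mu ,
$$
where we used $\sum_ya_y\le N^2=\ell^{2+\la}\le\ell^d$. So $\EE|Z_N^\mu(x)-\EE Z^\mu_N(x)|\le C\mu^{1/4}$. The means are bounded. If $\Lambda_\mu$ is one of their limit points as $N\to\infty$, then $\EE|Z^\mu-\Lambda_\mu|\le C\mu^{1/4}$.

{\it Step 2: correctors.} Let $\Lambda$ be any limit point of $\Lambda_\mu$ as $\mu\to0$. By Lemma \ref{L:loc} and a diagonal argument, there are $\mu_N\to0$ with $\mu_N\ge\eps$ such that $Z_N(x):=Z_N^{\mu_N}(x)\to\Lambda$ in probability, uniformly in $x$. Put $\chi_N=\eps^2Z_N/\mu_N$. By \eqref{e:disc},
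$$|Z_N-\Lambda|\le C\mu_N\eps^{-2}\Pi+\mathfrak e_N,\qquad \mathfrak e_N:=|Z_N-\Lambda|\wedge C\big(1+\cR_{\mu_N}(0,\Up)\big).$$
All moments of $\mathfrak e_N(x)$ are bounded. Hence $\EE\<\mathfrak e_N\>_{B_0}^d\to0$, and $\eps\max_{B_0}\mathfrak e_N=o(1)$ by a union bound. Together with \eqref{e:occ} this proves \eqref{e:corr}.

Suppose that $\Lambda>\Lambda'$ are two limit points. Their correctors satisfy
$$\cM(\chi_N-\chi_N')\ge\Lambda-\Lambda'-|Z_N-\Lambda|-|Z_N'-\Lambda'|.$$
Apply Lemma \ref{L:mp} at a site nearest to the centre of $B_0$, where $\Pi=o(1)$. It gives $\Lambda-\Lambda'\le o(1)$, a contradiction. So the limit point is unique.

{\it Step 3: properties.} Monotonicity and sublinearity pass to the limit, and $\cR_\mu(p,0)=\max_Up$. The bound in (i) follows from \eqref{e:disc}, \eqref{e:mom2} and
$$|\si(s_\cdot)|\le\delta^{-1}\sup_{[\delta,1/\delta]}|\si|\ w+\|\si\|\,w_{E_\delta}.$$
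It shows that $\Lambda$ has a unique extension that is continuous under locally uniform convergence of $\si$ with $\|\si\|$ bounded. It therefore suffices to prove (ii)--(v) for compactly supported $\si$.

Parts (ii) and (iv) follow from Lemmas \ref{L:loc}, \ref{L:order} and \ref{L:G}. For (v) we may take $b=0$. Then $N^2=\Theta^\alpha$, and $\EE Z^\mu_N(x)=\max p+N^2\EE\si(s_0)\to\max p+\int\si\,d\mathfrak n$.

For (iii), let $I$ be an interval on which $\si\ge c$. For a large $K$ put $v(x)=\max\{\psi^-_{K\ell}(N(x-y)):s_y\in I\}$. By Lemma \ref{L:bar}(ii), for $\mu\le K^{-2}$,
$$\cM v-\mu\eps^{-2}v+CN^2\si(s_\cdot)\ge cK^{-2-\la}\1_{\{v>0\}}.$$
Dynkin's formula gives $CZ^\mu_N\ge cK^{-2-\la}\big(1-\cR_\mu(0,\1_{\{v=0\}})\big)$ when $p=0$. We have $\PP(v(x)=0)\le e^{-cK^d}$. By \eqref{e:disc} we can thus fix $K$ so that $\EE\cR_\mu(0,\1_{\{v=0\}})\le1/4$ for all $\mu$. Hence $\Lambda(0,\si)>0$. \qed

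\subsection{Convergence of the value functions}

Let $\cV$ be the class of $V\in C([0,T]\times\overline D)$ that are Lipschitz in $t$ uniformly in $x$, with $V(T,\cdot)=0$ and $V=h$ on $\partial D$. For $V\in\cV$, $x\in\overline D$ and $s>0$, let $W=W(t,x,s)$ and $\si=\si[V](t,x,s)$ solve the ODE
\begin{equation}\label{e:W}
s(\partial_tW+g)=\si,\qquad W-V=G(0)\si^+-\wt G(0)\si^-,\qquad W(T)=0 .
\end{equation}
Here $W$ is the value for a particle that sits at $x$ in a trap of depth $s\Theta$. The second relation makes $\si$ an increasing function of $W-V$ with slopes in $[c,C]$. Hence $|W-V|\le C\int_t^Te^{-c(r-t)/s}dr$, and so $\|\si[V](t,x,\cdot)\|\le C$. The function $\si[V]$ is continuous.

For $q\in\R^d$ and a symmetric matrix $\Xi$, let $p(t,x,q,\Xi)\in C(U)$ be the function
$$u\mapsto\tr(A(u)\Xi)+b(x,u)\cdot q+f(t,x,u).$$

\begin{theorem}\label{T:FK}
Suppose that $\la>0$ and $\beta<1$, and let $\Theta=N^{2/\beta}$. There is a unique $V\in\cV$ such that, for each $t$, $V(t,\cdot)$ is a viscosity solution of
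\begin{equation}\label{e:lim}
\Lambda\big(p(t,x,DV,D^2V),\ \si[V](t,x,\cdot)\big)=0\qquad\hbox{in }D .
\end{equation}
Moreover $|V_N-V|\le C\Pi+o(1)$ on $[0,T]\times(D\cap\Z_N)$. In particular,
$$\lim_{N\to\infty}\ \max_{x\in D\cap\Z_N}\EE\Big[\sup_{t\in[0,T]}|V_N(t,x)-V(t,x)|\Big]=0 .$$
\end{theorem}

\pf {\it Step 1: uniqueness.} Let $V,V'$ be solutions with $\max(V-V')>0$. Take $\psi=K-e^{K'x_1}$, with constants such that $\psi\ge0$ and $\tr(A(u)D^2\psi)+b\cdot D\psi\le-c$ on $\overline D$ for all $u$. Fix a small $\eta>0$ and maximize
$$V(t,x)-V'(t,y)-\eta\psi(x)-\tfrac n2|x-y|^2$$
over $[0,T]\times\overline D\times\overline D$. The maximum is positive. For large $n$ it is attained with $x,y\in D$, and $n|x-y|^2\to0$.

At the maximum point, $a:=V(t,x)-V'(t,y)>0$ is the maximum of $V(\cdot,x)-V'(\cdot,y)$ over $[0,T]$. Let $\Delta=W(\cdot,x,s)-W'(\cdot,y,s)-a$. By \eqref{e:W}, $\partial_r\Delta\ge k(r)\Delta/s-C|x-y|$ for some $k(r)\in[c,C]$, and $\Delta(T)\le0$. Hence $\Delta(t)\le C|x-y|(s\wedge1)$. Since $\Delta(t)=(W-V)-(W'-V')$ at time $t$, we get
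$$\si[V](t,x,s)\le\si[V'](t,y,s)+C|x-y|(s\wedge1).$$
The theorem on sums \cite[Theorem 3.2]{CIL}, applied at this fixed $t$, provides matrices $\Xi\le\Xi'$ such that, with $q=n(x-y)$,
$$\Lambda\big(p(t,x,q+\eta D\psi,\Xi+\eta D^2\psi),\si[V](t,x,\cdot)\big)\ge0\ge\Lambda\big(p(t,y,q,\Xi'),\si[V'](t,y,\cdot)\big).$$
By Proposition \ref{P:Lam}(i), $c\eta\le C|x-y|(1+|q|)$. This is false for large $n$.

{\it Step 2: compactness.} Let $E'$ be the set of sites $y$ with
$$\sum_{|z|\le\log N}\Pi_{\Z_N\setminus\{y\}}(y+z/N)>\eps .$$
The event $\{y\in E'\}$ is independent of $\tau_y$ and has probability at most $C\eps(\log N)^d$. So $\EE\Up_{E'}\to0$. Since $\Up_{E'}\le\Up$, it follows that $\<\Up_{E'}\>_{B_0}=o(1)$. The average of $\Pi$ over $B_0$ is also $o(1)$.

Any subsequence has a further subsequence along which these two quantities, and the terms $o(1)$ in \eqref{e:lln}, Lemma \ref{L:mp} and \eqref{e:corr}, tend to zero almost surely. We can arrange this simultaneously for all rational balls, all rational $\delta$, all $p$ in a countable dense set, and all compactly supported piecewise linear $\si$ with rational nodes and values. Fix such a medium. By Step 1, it suffices to show that every subsequence has a further one along which $|V_N-V|\le C\Pi+o(1)$ for some solution $V$.

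Put $\si_N(t,x)=s_x(\partial_tV_N+g)$. Then $|\si_N|\le Cs_x$ by the Lipschitz bound, and $|\si_N|\le C$ by \eqref{e:HJB}. Hence
$$|\si_N|\le Cw\qquad\hbox{and}\qquad|\cM V_N|\le C(1+N^2w).$$
Fix $t$ and take the feedback that attains $\cM V_N(t,\cdot)$. On a ball $B\subset D$ of radius $r$, \eqref{e:occ} shows that $V_N$ differs from a bounded harmonic function of this feedback by at most $C\Pi+Cr^2\<1+\Up\>_B\le C\Pi+Cr$. Lemma \ref{L:std}(iii) applies to that harmonic function. Near the boundary, stopping at $\zeta\wedge\zeta_{B(x,r)}$ gives in the same way
$$|V_N(t,x)-h(t,x)|\le C\Pi(x)+Cr+Cr^{-2}\big(\dist(x,\partial D)+1/N\big),$$
because $\rP^u_x(\zeta_{B(x,r)}\le\zeta)\le Cr^{-2}\rE_x^u\zeta$. Thus there is a concave modulus $\varpi$ with
\begin{equation}\label{e:mod}
|V_N(t,x)-V_N(t,y)|\le C\Pi(x)+C\Pi(y)+\varpi(|x-y|+1/N).
\end{equation}
The functions $\min_y\{V_N(t,y)+C\Pi(y)+\varpi(|x-y|)\}$ are equicontinuous in $(t,x)$ and lie within $C\Pi+o(1)$ of $V_N$. Every point of $\overline D$ is a limit of sites $x_N\in D$ with $\Pi(x_N)\to0$. So, along a subsequence, $|V_N-V|\le C\Pi+o(1)$ for some $V\in\cV$.

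{\it Step 3: the value in a trap.} Let $y_N\notin E'$, with $y_N\to y\in D$ and $s_{y_N}\to s\in(0,\infty)$. Along a subsequence, $V_N(t,y_N+z/N)\to v(t,z)$ for each $z$, uniformly in $t$. For fixed $z\ne0$ we have $w(y_N+z/N)\le C\eps$, because $y_N\notin E'$ and $\psi^+_{\ell'}(0)\ge c$ for all $\ell'$. By \eqref{e:HJB}, therefore, $M_0v=0$ off $0$, and $\si_N(t,y_N)\to\si(t):=-M_0v(t,0)$ uniformly in $t$.

Step 2 gives $|v(t,z)-V(t,y)|\le C(1+|z|)^{-\la}$. By Lemma \ref{L:G}, $v-V(t,y)=\si^+G-\si^-\wt G$. So $W=v(\cdot,0)$ and $\si$ solve \eqref{e:W}. We conclude that, for each $\delta$,
\begin{equation}\label{e:sig}
\si_N(t,y)-\si[V](t,y,s_y)\to0
\end{equation}
uniformly in $t$ and in $y\notin E'\cup E_\delta$ belonging to a compact subset of $D$.

{\it Step 4: the equation.} Fix $t$. Suppose that $\varphi\in C^2$ and that $V(t,\cdot)-\varphi$ has a local maximum, equal to $0$, at $x_0\in D$. Put $p_0=p(t,x_0,D\varphi(x_0),D^2\varphi(x_0))$ and $\si_0=\si[V](t,x_0,\cdot)$, and assume that $\Lambda(p_0,\si_0)=-3\theta<0$.

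Let $\delta$ be small and rational. Choose $(p,\si)$ in our countable family with
$$\|p-p_0\|_\infty\le\theta/2,\qquad\|\si\|\le\|\si_0\|+1,\qquad|\si-\si_0|\le\delta^2\ \hbox{ on }[\delta,1/\delta].$$
Then $\Lambda(p,\si)\le-2\theta$ if $\delta$ is small enough. Take a small rational ball $B$ of radius $r$ with $x_0\in\frac12B$. For large $N$ we have on $B$, by continuity and \eqref{e:sig},
$$|\cL^u\varphi+f-p(u)|\le\theta,\qquad|\si_N-\si(s_\cdot)|\le3\delta w+Cw_{E_\delta}+Cw_{E'} .$$
Let $\chi_N$ be the corrector in \eqref{e:corr}, and let $v=V_N(t,\cdot)-\varphi-\chi_N$. By \eqref{e:HJB},
$$
\cM v\ge\max_u\{\cL^uV_N+f\}-\max_u\{\cL^u(\varphi+\chi_N)+f\}\ge\theta-|Z_N-\Lambda(p,\si)|-N^2|\si_N-\si(s_\cdot)|
$$
in $B$, and $v\le C_{p,\si}\Pi+o(1)$ on $\partial_NB$. Apply Lemma \ref{L:mp} at sites $x_N\to x_0$ with $\Pi(x_N)\to0$. By \eqref{e:occ}, \eqref{e:lln} and \eqref{e:corr},
$$0=\lim_Nv(x_N)\le-c\theta r^2+Cr^2(\delta+\delta^\nu),$$
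where $c$ and $C$ do not depend on $\delta$ or $r$. This is false for small $\delta$. So $\Lambda(p_0,\si_0)\ge0$. At a local minimum, the same argument applied to $\varphi+\chi_N-V_N$ gives $\Lambda(p_0,\si_0)\le0$. Thus $V$ solves \eqref{e:lim}.

The last assertion of the theorem follows from \eqref{e:mom2} and the boundedness of $V_N$. \qed

\begin{corollary}\label{C:drift}
Suppose that $d\ge3$, $\alpha<1$, and $\omega$ does not depend on $u$. Then $\Theta=N^{2/\alpha}$, and \eqref{e:lim} reads
\begin{equation}\label{e:cap}
\Gamma(1+\alpha)G(0)^{\alpha-1}\int_t^T\frac{(\partial_rV+g)(r,x)}{(r-t)^\alpha}dr+\tr(AD^2V)+\max_u\{b\cdot DV+f\}=0 .
\end{equation}
\end{corollary}

\pf Here $\la=d-2$, $\beta=\alpha$ and $\wt G=G$. Solving \eqref{e:W} gives
$$\si[V](t,x,s)=G(0)^{-1}\int_t^Te^{-(r-t)/(sG(0))}(\partial_rV+g)(r,x)dr .$$
Now use Proposition \ref{P:Lam}(v) and $\int e^{-a/s}\mathfrak n(ds)=\Gamma(1+\alpha)a^{-\alpha}$. \qed

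\begin{remark}\rm
\begin{enumerate}
\item[(i)] Equation \eqref{e:cap} is the time-fractional HJB equation associated with $dx=b\,dL_t+\sqrt{2A}\,dB_{L_t}$, where $L$ is the inverse of an independent $\alpha$-stable subordinator; compare \cite{CD,KV,ZC3}.
\item[(ii)] Replacing $V(t,x)$ and $g(t,x)$ by $V(at,x)$ and $ag(at,x)$ replaces $\si[V](t,x,s)$ by $\si[V](at,x,as)$. By Proposition \ref{P:Lam}(ii), this multiplies the memory term by $a^\beta$. In this sense \eqref{e:lim} has order $\beta$ in time.
\item[(iii)] By the Hahn--Banach theorem, $\Lambda$ restricted to $C(U)\times C_c(0,\infty)$ is a supremum of functionals $\int p\,d\pi+\int\si\,d\mathfrak m$. Here $\pi$ is a probability measure on $U$, and the measure $\mathfrak m$ plays the role of a trapping rate. If the $A(u)$ are not all proportional, $f=h=0$ and $g\le0$, then $V\equiv0$ by Proposition \ref{P:Lam}(iv): on this time scale the traps can be avoided altogether. If instead $g\ge0$ does not vanish identically in $D$, then $V\not\equiv0$ by Proposition \ref{P:Lam}(iii).
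\end{enumerate}
\end{remark}

\section{The random limit}\label{S:6}

In this section $\la<0$ and $\beta<1$, and we take $b=0$ and $f=0$. Let $\bar\tau=N^{d/\alpha}$ and $\Theta=N^{d/\alpha-\la}$, so that $m(x)=N^{2+\la}s_x$. We extend $V_N$ to $\overline D$ by multilinear interpolation.

Let $\{(x_i,s_i)\}$ be a Poisson process on $D\times(0,\infty)$ with intensity $dx\,\mathfrak n(ds)$. For $\delta\in(0,1)$, finitely many of its points have $s_i>\delta$. Suppose that $v$ is continuous and solves $F(D^2v)=0$ in a punctured neighbourhood of $x_i$. By Theorem \ref{T:ASS}(ii), the flux
$$\cJ_iv=\lim_{x\to x_i}\frac{v(x)-v(x_i)}{\Phi(x-x_i)}\in[0,\infty)$$
exists. It is zero at a removable singularity, because solutions are $C^1$ and $|\la|<1$. Consider the following problem for $V\in\cV$:
\begin{equation}\label{e:FIN}
\left\{\begin{aligned}
&F(D^2V(t,\cdot))=0&&\hbox{in }D\setminus\{x_i:s_i>\delta\},\ \hbox{for every }t,\\
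&\cJ_iV(t,\cdot)=s_i\big(\partial_tV+g\big)^+(t,x_i)&&\hbox{for a.e.\ }t,\ \hbox{whenever }s_i>\delta .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{T:FIN}
Almost surely, \eqref{e:FIN} has a unique solution $V^\delta$. As $\delta\downarrow0$, $V^\delta$ increases to a continuous function $V$, and $\EE\|V-V^\delta\|_\infty\le C\delta^{1-\beta}$. The value functions $V_N$ converge in law to $V$ in $C([0,T]\times\overline D)$. If $h=0$, and $g\ge0$ does not vanish identically on $[0,T]\times D$, then $V$ is not deterministic.
\end{theorem}

\pf {\it Step 1: shallow traps.} Let $E=\{y:s_y\le\delta\}$, and define $V_N^\delta$ by \eqref{e:V} with $m\1_{E^c}$ in place of $m$. Comparing the two rewards under the same control and using \eqref{e:occ}, we get
$$|V_N-V_N^\delta|\le C\cO_{B_0}[m\1_E]\le CN^\la\big(\Pi_E+\<\Up_E\>_{B_0}\big).$$
By \eqref{e:mom}, $N^\la\EE\<\Up_E\>_{B_0}\le C\delta^{1-\beta}$.

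Let $n_j(x)$ be the number of sites within $C_02^{-j\alpha/d}$ of $x$ with $s_y\in(2^{-j-1},2^{-j}]$. Since $\psi^+_\ell\le CN^{-\la}$, we have $N^\la\Pi_E\le C\sum_{2^{-j}\le2\delta}2^{-j}n_j$. The maximum of $n_j$ over $B_0$ is bounded by the maximum of $O(2^{j\alpha})$ binomial variables with bounded mean, so its expectation is $O(1+j)$. Therefore
\begin{equation}\label{e:trunc}
\EE\|V_N-V^\delta_N\|_\infty\le C\delta^{1-\beta}.
\end{equation}

{\it Step 2: comparison.} Let $V$ and $V'$ solve \eqref{e:FIN} for $\delta$ and $\delta'\le\delta$, respectively. Put $\psi=K+\sum_{s_i>\delta'}\Phi(\cdot-x_i)$, with $K$ such that $\psi\ge0$ on $\overline D$. Then $F(D^2\psi)\le0$ off these points. For $\eta>0$, let $a(t)$ be the maximum of $V-V'-\eta\psi$ over these points.

By comparison, $V-V'-\eta\psi\le a(t)^+$ on $\overline D$. Suppose that $a(t)>0$ is attained at $x_i$. Since $\Phi<0$, we get $\cJ_iV\ge\cJ_iV'+\eta>0$. Hence $s_i>\delta$ and, for almost every such $t$,
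$$s_i(\partial_tV+g)=\cJ_iV>\cJ_iV'\ge s_i(\partial_tV'+g)\qquad\hbox{at }(t,x_i).$$
So the Lipschitz function $a$ has $a'\ge0$ a.e.\ on $\{a>0\}$. As $a(T)\le0$, we have $a\le0$. Letting $\eta\to0$ gives $V\le V'$. This proves uniqueness and monotonicity.

{\it Step 3: deep traps.} The points $(y,s_y)$ with $y\in D$ converge in law to the Poisson process. By Skorokhod's representation we may assume that those with $s_y>\delta$ are $(x_i^N,s_i^N)\to(x_i,s_i)$. The functions $\si_i^N(t)=s_i^N(\partial_tV^\delta_N+g)(t,x_i^N)$ are bounded, and
$$\cM V_N^\delta=-N^{2+\la}\sum_i\si_i^N\1_{\{x_i^N\}} .$$
On a ball $B$ of radius $r$, Lemma \ref{L:bar}(i) with $\ell=rN$ gives $\cO_B[N^{2+\la}\1_{\{x_i^N\}}]\le Cr^{|\la|}$. The proof of \eqref{e:mod} now shows that the $V_N^\delta$ are asymptotically equicontinuous. Every uniform limit point $V$ belongs to $\cV$ and satisfies the first line of \eqref{e:FIN}.

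Fix $t$ and $i$, and let $\si$ be a limit point of $\si^N_i(t)$. By Lemma \ref{L:G}, the functions $G_N=N^\la G(N(\cdot-x_i^N))$ converge locally uniformly to $\Phi(\cdot-x_i)$, and $\cM G_N=-N^{2+\la}\1_{\{x_i^N\}}$.

If $a>\si^+$, then $\cM(V_N^\delta-aG_N)\ge0$ near $x_i$ along the subsequence. Hence $V-a\Phi(\cdot-x_i)$ has no strict local maximum at $x_i$, which forces $\cJ_iV\le a$. If $0<a<\si$, then $\cM(aG_N-V_N^\delta)\ge0$ near $x_i$, which forces $\cJ_iV\ge a$. Thus $\si_i^N(t)^+\to\cJ_iV(t,\cdot)$ for every $t$.

On the other hand, $\si_i^N$ converges weakly to $s_i(\partial_tV+g)(\cdot,x_i)$. This weak limit therefore equals $\cJ_iV$ a.e.\ where $\cJ_iV>0$, and it is nonpositive a.e.\ elsewhere. So $V$ solves \eqref{e:FIN}. By Step 2, $V_N^\delta\to V^\delta$ uniformly.

This convergence holds jointly for any two values of $\delta$. By \eqref{e:trunc} and Fatou's lemma, $\EE\|V^{\delta'}-V^\delta\|_\infty\le C\delta^{1-\beta}$ for $\delta'<\delta$. So the limit $V$ exists, and \eqref{e:trunc} shows that $V_N\to V$ in law.

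{\it Step 4: randomness.} Let $g$ and $h$ be as in the last assertion. Almost surely $g(\cdot,x_i)\not\equiv0$ for some $i$. Then $0$ does not solve \eqref{e:FIN} for $\delta<s_i$. Since $V\ge V^\delta\ge0$, we have $V\not\equiv0$ almost surely.

With probability tending to $\exp(-|D|\delta^{-\alpha})$, no site of $D$ has $s_y>\delta$, and then $V_N^\delta=0$. Conditioning on this event preserves independence and changes the densities of the shallow traps by a factor $1+o(1)$. So \eqref{e:trunc} also holds conditionally. By Markov's inequality and the convergence in law, $\PP(\|V\|_\infty\le2C\delta^{1-\beta})>0$ for every $\delta$. Hence $V$ is not deterministic. \qed

\section{Application to a Pucci control set}\label{S:7}

Let $K>1$, and suppose that the controller may use any diffusion matrix $A$ with $I\le A\le KI$. By \cite{MW}, there is a finite set $\cN$ such that each of the matrices $A-I/2$ is a nonnegative combination of the $ee^\top$, $e\in\cN$. So this problem fits our framework, with $U$ the compact set of symmetric rate vectors $\omega$ such that $\omega(e_k)\ge1/2$ and $I\le A\le KI$.

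Now $F$ and $\wt F$ are Pucci's extremal operators, and their fundamental solutions are radial. The Hessian of $|x|^{-\la}/\la$ has the eigenvalue $(\la+1)|x|^{-\la-2}$ once and the eigenvalue $-|x|^{-\la-2}$ with multiplicity $d-1$. Hence
$$\la=\frac{d-1}K-1,\qquad\wt\la=K(d-1)-1,\qquad\beta=\frac\alpha d\Big(1+\frac{d-1}K\Big).$$
When $\beta<1$, Theorem \ref{T:FK} applies for $K<d-1$ and Theorem \ref{T:FIN} applies for $K>d-1$.

Take $d=3$ and $\alpha=1/2$, for which the uncontrolled exit time has exponent $4$. Theorem \ref{T:exit} gives
$$
d_*=2\vee\frac{12}{2K+1},\qquad d^*=\begin{cases}12K/(K+2),&1<K\le2,\\ 7-2/K,&K\ge2 .\end{cases}
$$
For $K<2$ the value function has a deterministic limit with memory of order $(K+2)/(6K)$. For $K>2$ the limit is random. For $K\ge5/2$ the controller can leave the domain in time $N^{2+o(1)}$, although the mean depth is infinite.

Take next $d=3$ and $\alpha=2$. The mean depth is now finite, and the uncontrolled walk is diffusive. For $K\le4$ every control gives the exponent $2$. For $K>4$ we have $d^*=5/2-2/K>2$, so the controller can make the particle sub-diffusive, and the limit on that time scale is the random one of Theorem \ref{T:FIN}.

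\end{document}
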